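\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CDD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fr}{\mathfrak{r}}
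\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\back}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An Exact Multiplicity Formula for Real Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, by localizing the Zuckerman functor on the open orbit of the flag variety, we prove a formula for the multiplicity of every irreducible representation of a real reductive group in a symmetric space, and for each higher Ext multiplicity separately. When the infinitesimal character is regular, these numbers are given by intersection cohomology groups of explicit affine varieties, and the multiplicity itself is given by the middle one. We evaluate the formula in all degrees for the unitary representations with nonzero cohomology, and we obtain a necessary and sufficient condition for the non-vanishing of their archimedean modular symbols.
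\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group, $\theta$ an involution of $G$, and $K$ a subgroup of finite index in $G^\theta$. These data define a real reductive group $G_\BR$ whose maximal compact subgroup has complexification $K$. Let $H\subset G$ be a $\theta$-stable reductive spherical subgroup and let $K_H$ be a subgroup of finite index in $H\cap K$. They define a subgroup $H_\BR\subset G_\BR$. We call the pair \emph{symmetric} if $H$ has finite index in $G^\sigma$ for an involution $\sigma$ commuting with $\theta$. For an irreducible $(\Fg,K)$-module $V$ and a character $\epsilon$ of $K_H/K_H^\circ$, we want to compute the numbers
$$m_i(V,\epsilon)=\dim \Ext^i_{\Fh,K_H}(V,\epsilon),\qquad i\geq 0.$$
For symmetric pairs, automatic continuity \cite{BD,BrD} gives $m_0(V,\epsilon)=\dim\Hom_{H_\BR}(\pi,\epsilon)$, where $\pi$ is the Casselman--Wallach globalization of $V$.

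When $H=K$, Wan \cite{W21} expressed the multiplicity of every $K$-type in terms of the Harish-Chandra character. This is a case of his conjecture for spherical pairs \cite{W19}. If $H_\BR$ is not compact, $m_0$ is in general not additive in exact sequences. As observed by Prasad \cite{P}, a formula that is linear in the character should then compute the alternating sum $\sum(-1)^im_i$. For a non-tempered representation this sum does not even tell whether $m_0\neq0$.

Much less is known about the individual $m_i$. They are finite by the work of Kitagawa \cite{Ki} and Li \cite{Li}. Li also expressed them through the stalk of a complex of $\CDD$-modules on $H\back G$, but this complex is not known explicitly. For $H=G$ and unitary $V$ they were computed by Vogan--Zuckerman \cite{VZ}. Distinguished representations of symmetric pairs were studied through $\CDD$-modules by Bien \cite{Bi}, and Sun \cite{S19} constructed invariant linear forms on cohomologically induced modules. In this paper we give a formula for each $m_i$ that holds for all symmetric pairs and all irreducible $V$.

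\subsection{Main results}
Fix a Borel subgroup $B\subset G$ with $\Fh+\Fb=\Fg$, and set
$$\CB=G/B,\qquad B_H=B\cap H,\qquad X_H=K_H\back H,\qquad n=\dim X_H.$$
The variety $X_H$ is smooth and affine, and $B_H$ acts on it on the right. Let $o$ be the character of $K_H$ on $\wedge^n(\Fh/\Fk_H)$, and let $\epsilon^*=o\,\epsilon^{-1}$.

Suppose that $\lambda+\rho$ is a regular and integrally dominant representative of the infinitesimal character of $V$. The Beilinson--Bernstein classification attaches to $(V,\lambda)$ a $K$-orbit $\Omega\subset\CB$ and a twisted local system on $\Omega$. Define the \emph{geometric multiplicities}
$$m_{i,geom}(V,\epsilon,\lambda)=\dim IH^{\dim Y-i}(Y,\CL)^{B_H},$$
where
\begin{itemize}
\item $Y=\{K_Hh\in X_H \mid hB\in\overline{\Omega}\}$, which is a closed subvariety of $X_H$;
\item $\CL$ is the pull-back of the twisted local system, tensored with $\epsilon^*$; it is an ordinary local system on a dense open subset of $Y$;
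\item $IH^k$ is intersection cohomology, indexed so that it equals $H^k$ in the smooth case.
\end{itemize}
The details are in Section \ref{sec geom}. For a symmetric pair, we define in Section \ref{sec sym} a finite set $\Lambda(V)$ of parameters. It has one element for each character of the algebra $\BD$ of invariant differential operators on $G/H$ that extends the infinitesimal character of $V$.

\begin{thm}\label{main regular}
Let $(G,H)$ be a symmetric pair and let $V$ be an irreducible $(\Fg,K)$-module with regular infinitesimal character. For all $\epsilon$ and all $i\geq0$, we have
$$m_i(V,\epsilon)=\sum_{\lambda\in\Lambda(V)}m_{i,geom}(V,\epsilon,\lambda).$$
\end{thm}

Let $F_\lambda$ be the irreducible algebraic representation of $G$ with highest weight $\lambda$.

\begin{cor}\label{main cor}
Let $(G,H)$ be a symmetric pair, and let $V$ be irreducible with the infinitesimal character of $F_\lambda$. If $\lambda$ does not vanish on $\Fb\cap\Fh$, then all the $m_i(V,\epsilon)$ are zero. Otherwise $m_i(V,\epsilon)=m_{i,geom}(V,\epsilon,\lambda)$ for all $i$, and in particular
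$$\dim\Hom_{H_\BR}(\pi,\epsilon)=\dim IH^{\dim Y}(Y,\CL)^{B_H}.$$
\end{cor}

For a singular infinitesimal character, the intersection complex has to be replaced. In Section \ref{sec singular} we define a complex $\CK_\lambda(V\otimes\epsilon^*)$ of $\CDD$-modules on $X_H$. Its fiber at $K_Hh$ computes the generalized $\lambda$-weight space of $H_*(\Ad(h)\Fn,V)$, where $\Fn=[\Fb,\Fb]$.

\begin{thm}\label{main all}
Let $(G,H)$ be a symmetric pair. For every irreducible $(\Fg,K)$-module $V$, all $\epsilon$ and all $i\geq 0$, we have
$$m_i(V,\epsilon)=\sum_{\lambda\in\Lambda(V)}\frac{1}{|W_\lambda|}\dim \BH^{n-i}_{dR}\big(X_H,\CK_\lambda(V\otimes\epsilon^*)\big)^{T_H}.$$
Here $W_\lambda$ is the stabilizer of $\lambda$ in the little Weyl group and $T_H$ is a Levi factor of $B_H$.
\end{thm}

The intersection cohomology formula also applies to pairs that are not symmetric.

\begin{thm}\label{main spherical}
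Let $H$ be any $\theta$-stable reductive spherical subgroup. Assume that $F_\lambda^H\neq0$, and let $V$ be irreducible with the infinitesimal character of $F_\lambda$. Then $m_i(V,\epsilon)\geq m_{i,geom}(V,\epsilon,\lambda)$. Equality holds for all $i$ if the center of $U(\Fg)$ maps onto $\BD$.
\end{thm}

The last condition holds for the Gan--Gross--Prasad pairs $(GL_{k+1}\times GL_k,GL_k)$ and $(SO_{k+1}\times SO_k,SO_k)$ by \cite{Kn90}. For these pairs, $F_\lambda^H\neq 0$ is the usual interlacing condition.

For cohomological representations the variety $Y$ is homogeneous, and we obtain a closed formula. Assume that $K$ is connected. Let $Q$ be a $\theta$-stable parabolic subgroup and $\lambda$ a $\theta$-invariant dominant character of $Q$. Let $A(\Fq,\lambda)$ be the corresponding Vogan--Zuckerman module, normalized as in Section \ref{sec coh}. We say that $\Fq$ is \emph{transversal} if $\Fh+\Fq=\Fg$.

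\begin{thm}\label{main unitary}
Let $(G,H)$ be a symmetric pair and let $V=A(\Fq,\lambda)$.
\begin{enumerate}
\item If no $K$-conjugate of $\Fq$ is transversal, then all the $m_i(V,\epsilon)$ are zero.
\item If $\Fq$ is transversal, choose a $\theta$-stable Levi decomposition $H\cap Q=R\ltimes U$. Set $C=K_H\cap R$, $d=\dim\Fu^{-\theta}$ and $\omega=\lambda\otimes\det(\Fg/\Fq)^{-\theta}\otimes\det\Fu^{-\theta}$. Then for all $i$,
$$m_i(V,\epsilon)=\dim\Hom_C\big(\wedge^{i-d}\Fr^{-\theta}\otimes\omega,\ \epsilon\big).$$
\end{enumerate}
\end{thm}

For $H=G$ this is the formula of \cite{VZ}. The transversality condition already appears in the construction of \cite{S19}. In Theorem \ref{thm modular} we use the same method to compute, in every degree, the rank of the restriction map that defines the archimedean modular symbols.

\begin{rmk}
Let $G_\BR=SL_2(\BR)$, let $H_\BR$ be the diagonal torus, and let $\epsilon=1$. Then $X_H=\BC^\times\subset\mathbb{P}^1$, and the closed $K$-orbits are the points $\pm\sqrt{-1}$. For the trivial representation, $Y=\BC^\times$ and $m_0=m_1=1$, so the alternating sum is zero. For a discrete series with trivial central character, $Y$ is a point and $m_0=1$. For a generic spherical principal series, $\CL$ is a rank one local system on $\BC^\times-\{\pm\sqrt{-1}\}$ with nontrivial monodromy at $\pm\sqrt{-1}$, and $m_0=2$.
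\end{rmk}

\begin{rmk}
Theorems \ref{main regular} and \ref{main all} are geometric formulas, and we do not claim a combinatorial rule for general $V$. We only allow characters of finite order on the $H$-side, so our results do not contain the formula of \cite{W21} for a general $K$-type. Apart from $m_0$ for symmetric pairs, all our statements concern Harish-Chandra modules and not their globalizations.
\end{rmk}

\subsection{Organization of the paper and remarks on the proofs}
The proof in \cite{W21} compares two expansions of a local trace formula. To separate the degrees, we work with modules and not with traces. The numbers $m_i$ are the dimensions of the spaces of $H$-fixed vectors in the Zuckerman modules $\CZ^{n-i}(V\otimes\epsilon^*)$, which are $(\Fg,H)$-modules. This use of Zuckerman functors in branching problems is taken from Kitagawa \cite{Ki}, and their localization goes back to \cite{Bi,MP}.

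Counting the $H$-fixed vectors of a $(\Fg,H)$-module amounts to counting its spherical composition factors. In general the composition factors of a Zuckerman module are hard to determine. The main point of this paper is that, for the right choice of the parameter $\lambda$, the localization of the spherical factor has full support in $\CB$. Its multiplicity can then be read from one fiber on the open $H$-orbit, and this fiber is a de Rham cohomology group of $X_H$. For symmetric pairs the full support property comes from Kostant's theorem on the spherical principal series. We apply that theorem to the real form of $G$ whose Cartan involution is $\sigma$, and not to $G_\BR$. In the singular case we replace the fiber by a generalized weight space of $\Fn$-homology, which counts each spherical factor $|W_\lambda|$ times.

Section 2 collects the notation and the known results that we use. In Section 3 we define the geometric multiplicity, state the open orbit theorem, and deduce from it Theorems \ref{main regular} and \ref{main spherical}; one lemma on root systems is left to the Appendix. The open orbit theorem is proved in Section 4, and Theorem \ref{main all} in Section 5. Section 6 treats the cohomological representations.

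\section{Preliminary}

\subsection{Notation}
All groups and varieties are defined over $\BC$, and all group actions on modules are algebraic. The neutral component of a group $A$ is $A^\circ$. A superscript $-\theta$ or $-\sigma$ denotes the $(-1)$-eigenspace. A character of $K_H/K_H^\circ$ is regarded as a $(\Fg,K_H)$-module on which $\Fg$ acts by zero. This applies to $o$, since $\Fh/\Fk_H$ carries a nondegenerate invariant quadratic form. Poincar\'e duality for relative Lie algebra cohomology \cite[Chapter III]{KV} gives
\begin{equation}\label{duality}
\Ext^i_{\Fh,K_H}(V,\epsilon)\simeq H^{n-i}(\Fh,K_H;V\otimes\epsilon^*)^*.
\end{equation}
These spaces are finite dimensional \cite{Ki,Li}.

Let $T\subset B$ be a maximal torus. We take the roots of $T$ in $\Fn$ to be the \emph{negative} roots, and $\rho$ is half the sum of the positive roots. Let $x_0=B\in\CB$, and let $\CB^\circ=Hx_0\simeq H/B_H$ be the open $H$-orbit. The map
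$$\phi:H\rightarrow\CB,\qquad \phi(h)=hx_0$$
is smooth with image $\CB^\circ$. Since $H$ is spherical, it has finitely many orbits on $\CB$.

\subsection{Spherical modules}
The algebra $\BD=U(\Fg)^H/(U(\Fg)^H\cap U(\Fg)\Fh)$ is commutative, and it is a finite module over the center $Z(\Fg)$ of $U(\Fg)$ \cite{Kn94}. It acts on $N^H$ for every $(\Fg,H)$-module $N$. If $N$ has an infinitesimal character, this action factors through a finite dimensional quotient of $\BD$. Hence
$$N^H=\bigoplus_\chi N^H_\chi,$$
where $\chi$ runs over the finitely many characters of $\BD$ that extend the infinitesimal character, and $N^H_\chi$ is the generalized eigenspace. The functor $N\mapsto N^H_\chi$ is exact. The next lemma is classical (cf. \cite{LM}).

\begin{lem}\label{lem spherical}
Let $J$ be an irreducible $(\Fg,H)$-module with $J^H\neq0$. Then $\dim J^H=1$, and $J$ is determined by the character $\chi$ of $\BD$ on $J^H$.
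\end{lem}

\begin{proof}
Every nonzero $v\in J^H$ satisfies $J=U(\Fg)v$. Taking $H$-invariants, we get $J^H=\BD v$. Thus $J^H$ is an irreducible $\BD$-module, so it is one dimensional. It follows that $J$ is a quotient of $(U(\Fg)/U(\Fg)\Fh)\otimes_\BD\BC_\chi$. This module is generated by its $H$-invariants, which form a line. A submodule is therefore proper if and only if it has no nonzero invariants. So there is a unique maximal proper submodule.
\end{proof}

\subsection{Zuckerman functors}\label{sec zuck}
Let $N$ be a $(\Fg,K_H)$-module, and let $\tilde N=\CO(H)\otimes N$ be the space of regular maps $\varphi:H\rightarrow N$. It carries three actions.
\begin{enumerate}
\item[(a)] The pair $(\Fh,K_H)$ acts by the tensor product of left translation and the action on $N$.
\item[(b)] The group $H$ acts by right translation.
\item[(c)] The Lie algebra $\Fg$ acts by $(\xi\varphi)(h)=(\Ad(h)\xi)\varphi(h)$.
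\end{enumerate}
The action (a) commutes with the other two. By \cite{DV} (see also \cite[Chapter III]{KV}), the actions (b) and (c) make
$$\CZ^j(N)=H^j(\Fh,K_H;\tilde N)$$
into a $(\Fg,H)$-module. The invariants for (b) in $\tilde N$ are the constant maps. Since $H$ is reductive, we get
\begin{equation}\label{zuck invariants}
\CZ^j(N)^H=H^j(\Fh,K_H;N).
\end{equation}
The resulting action of $\BD$ on the right hand side is induced by the action of $U(\Fg)^H$ on $N$.

\subsection{Localization}\label{sec loc}
For $\lambda\in\Ft^*$, let $\CDD_\lambda$ be the sheaf of twisted differential operators on $\CB$, normalized so that $\Fb$ acts by $\lambda$ on the fiber $\CF(x_0)=\CF\otimes_{\CO_\CB}\BC_{x_0}$ of any $\CDD_\lambda$-module $\CF$. All $\CDD_\lambda$-modules are quasi-coherent. If $\lambda$ is a dominant character of $T$, the line bundle $\CO(\lambda)=G\times^B\BC_\lambda$ is a $\CDD_\lambda$-module whose space of sections is $F_\lambda$. We say that $\lambda$ is \emph{positive} if
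$$\langle\lambda+\rho,\check\alpha\rangle\notin\BZ_{\leq0}\quad\text{for all positive roots }\alpha.$$
For positive $\lambda$, the functor $\Gamma=\Gamma(\CB,\cdot)$ is an equivalence from $\CDD_\lambda$-modules to $\Fg$-modules with infinitesimal character $\lambda+\rho$. The same holds for the equivariant categories. An irreducible $(\Fg,K)$-module corresponds to the minimal extension of an equivariant twisted connection on a $K$-orbit \cite{BB,HMSW}.

Suppose that $\lambda$ vanishes on $\Fb\cap\Fh$. Then $\CF\mapsto\CF(x_0)$ is an equivalence from $H$-equivariant $\CDD_\lambda$-modules on $\CB^\circ$ to representations of the finite group $B_H/B_H^\circ$. We will use the following objects.
\begin{itemize}
\item $\CA_\lambda$ is the module on $\CB^\circ$ whose fiber is the trivial representation.
\item $\CJ_\lambda$ is the minimal extension of $\CA_\lambda$ to $\CB$.
\item $I_\lambda=\Gamma(\CB^\circ,\CA_\lambda)$. This is a $(\Fg,H)$-module containing $\Gamma(\CJ_\lambda)$.
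\item $e_\lambda$ is a generator of the line $I_\lambda^H$, and $\chi_\lambda$ is the character of $\BD$ on this line.
\end{itemize}

\subsection{Symmetric pairs}\label{sec sym}
In this subsection the pair is symmetric. Choose a Cartan subspace $\Fa\subset\Fg^{-\sigma}$, and set $L=Z_G(\Fa)$ and $M=L\cap H$. Choose a parabolic subgroup $P=LN_P$ that is opposite to $\sigma(P)$. Then
$$\Fg=\Fn_P\oplus\Fa\oplus\Fh,\qquad H\cap P=M\supset[L,L],\qquad H=H^\circ M.$$
We may assume that $B\subset P$ and $T\subset L$. With $T_H=T\cap H$, we have $M=T_H[L,L]$ and $B_H=B\cap M$. We identify $\Fa^*$ with the space of $\lambda\in\Ft^*$ that vanish on $\Fb\cap\Fh$. Write $\rho=\rho_\Fa+\rho_M$, where $\rho_M$ is half the sum of the positive roots of $L$. Then $\rho_\Fa$ is dominant and lies in $\Fa^*$. The little Weyl group $W_\Fa$ acts on $\Fa^*$ by $w\cdot\lambda=w(\lambda+\rho_\Fa)-\rho_\Fa$, and $W_\lambda$ is the stabilizer of $\lambda$. Every orbit meets the set
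$$\Lambda^+=\{\lambda\in\Fa^*\mid \mathrm{Re}\langle\lambda+\rho_\Fa,\check\alpha\rangle\geq0\text{ for all positive roots }\alpha\}.$$

Consider the real form of $G$ with Cartan involution $\sigma$. For $\lambda\in\Fa^*$, the module $I_\lambda$ is the Harish-Chandra module of its spherical principal series, obtained by normalized induction from the character $\lambda+\rho_\Fa$ of $P$. Evaluation at $x_0$ gives the Frobenius reciprocity
\begin{equation}\label{frobenius}
\Hom_{\Fg,H}(N,I_\lambda)=\Hom_\Fa\big((N/\Fn_PN)^M,\BC_\lambda\big).
\end{equation}
We need three classical theorems. They are usually stated for connected $H$, and they extend to our case because $H=H^\circ M$.
\begin{enumerate}
\item[(S1)] (Harish-Chandra; see \cite[Chapter II, \S5]{He}.) For $z\in U(\Fg)^H$, let $\gamma(z)\in S(\Fa)$ be congruent to $z$ modulo $\Fn_PU(\Fg)+U(\Fg)\Fh$. Then $\gamma$ is an isomorphism from $\BD$ onto the invariants of $W_\Fa$ in $S(\Fa)$ for the above action. In particular, $S(\Fa)$ is free of rank $|W_\Fa|$ over $\BD$.
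\item[(S2)] (Kostant--Rallis \cite{KR}.) For a finite dimensional $H$-module $\tau$, the module $(S(\Fg/\Fh)\otimes\tau)^H$ is free of rank $\dim\tau^M$ over $S(\Fg/\Fh)^H$. Lifting a homogeneous basis, we see that $(U(\Fg)\otimes_{U(\Fh)}\tau)^H$ is free of rank $\dim\tau^M$ over $\BD$.
\item[(S3)] (Kostant \cite{Ko69}.) If $\lambda\in\Lambda^+$, every nonzero submodule of $I_\lambda$ contains $e_\lambda$. Equivalently, the spherical vector is cyclic in the contragredient of $I_\lambda$, whose parameter has real part in the closed chamber of $P$.
\end{enumerate}
Evaluating $ze_\lambda$ at $x_0$, we find $\chi_\lambda(z)=\gamma(z)(\lambda)$. So $\lambda\mapsto\chi_\lambda$ identifies $\Fa^*/W_\Fa$ with the set of characters of $\BD$.

\begin{defn}
Consider the $W_\Fa$-orbits of those $\lambda\in\Fa^*$ for which $\lambda+\rho$ represents the infinitesimal character of $V$. Let $\Lambda(V)\subset\Lambda^+$ be a set of representatives for these orbits.
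\end{defn}

By \eqref{duality} and \eqref{zuck invariants}, we have
\begin{equation}\label{decomposition}
m_i(V,\epsilon)=\sum_{\lambda\in\Lambda(V)}\dim H^{n-i}(\Fh,K_H;V\otimes\epsilon^*)_{\chi_\lambda}.
\end{equation}

\section{The open orbit theorem and the multiplicity formula}

In this section and the next one, $H$ is any $\theta$-stable reductive spherical subgroup unless we say otherwise.

\subsection{The geometric side}\label{sec geom}
Let $\CN$ be a $K_H$-equivariant $\CDD_\lambda$-module. The Lie algebra $\Fh$ acts on the quasi-coherent sheaf $\phi^*\CN$ compatibly with left translation on $H$. The corresponding vector fields trivialize the tangent bundle of $H$. Hence $\phi^*\CN$ is an untwisted $K_H$-equivariant $\CDD_H$-module, and it descends to a $\CDD$-module $\CE(\CN)$ on $X_H$. Since $X_H$ is affine, its de Rham cohomology is computed by global forms:
\begin{equation}\label{de rham}
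H^j_{dR}(X_H,\CE(\CN))=H^j\big(\Fh,K_H;\Gamma(H,\phi^*\CN)\big).
\end{equation}
The map $\phi$ is right $B_H$-invariant, so $B_H$ acts on this space.

Now let $\lambda$ be positive, and let $V=\Gamma(\CM)$ be an irreducible $(\Fg,K)$-module attached to a $K$-orbit $\Omega=KgB/B$ of codimension $c$. Set
$$Y^\circ=K_H\back\phi^{-1}(\Omega),\qquad Y=K_H\back\phi^{-1}(\overline\Omega).$$
As $\phi$ is smooth, $Y^\circ$ is smooth and dense in $Y$, and $Y$ is empty or of pure dimension $n-c$. For the same reason, $\CE(\CM\otimes\epsilon^*)$ is the minimal extension of a connection on $Y^\circ$. We define $\CL$ to be the local system of horizontal sections of this connection.

The connection has regular singularities. Indeed, the pull-back of $\CM$ to $G$ is the minimal extension of a connection on $KgB$. The pull-back of that connection to $K\times B$ is a sum of rank one connections, each trivial along $K$ and along the unipotent radical of $B$, and logarithmic along $T$. So the pull-back of $\CM$ to $G$ is regular holonomic, and so is its restriction to $H$. The Riemann--Hilbert correspondence \cite[Chapters 7 and 8]{HTT} now gives
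\begin{equation}\label{RH}
H^j_{dR}(X_H,\CE(\CM\otimes\epsilon^*))=IH^{j-c}(Y,\CL).
\end{equation}

\begin{defn}
We set $m_{i,geom}(V,\epsilon,\lambda)=\dim IH^{n-c-i}(Y,\CL)^{B_H}$. It is zero if $Y$ is empty.
\end{defn}

\subsection{Good parameters}

\begin{defn}
A parameter $\lambda\in\Ft^*$ is \emph{good} if it is positive, it vanishes on $\Fb\cap\Fh$, and $e_\lambda\in\Gamma(\CJ_\lambda)$.
\end{defn}

\begin{lem}\label{lem positive}
Assume that the pair is symmetric. If $\lambda\in\Lambda^+$ and $\lambda+\rho$ is regular, then $\lambda$ is positive.
\end{lem}

The proof of this lemma is in the Appendix.

\begin{prop}\label{prop good}
The parameter $\lambda$ is good in each of the following cases.
\begin{enumerate}
\item $\lambda$ is a dominant character of $T$ and $F_\lambda^H\neq0$.
\item The pair is symmetric, $\lambda\in\Lambda^+$, and $\lambda+\rho$ is regular.
\end{enumerate}
\end{prop}

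\begin{proof}
In the first case, let $f$ be a nonzero $H$-invariant section of $\CO(\lambda)$. Its zero set is a proper closed $H$-stable subset, so $f(x_0)\neq0$. Hence $\lambda$ is trivial on $B_H$, and $\CO(\lambda)$ restricts to $\CA_\lambda$ on $\CB^\circ$. Since $\CO(\lambda)$ is an irreducible $\CDD_\lambda$-module, it is equal to $\CJ_\lambda$, and $e_\lambda$ is a multiple of $f$.

In the second case, $\lambda$ is positive by Lemma \ref{lem positive}. Thus $\Gamma(\CJ_\lambda)$ is a nonzero submodule of $I_\lambda$, and it contains $e_\lambda$ by (S3).
\end{proof}

\subsection{The open orbit theorem}
Pull-back of sections is a map of $(\Fh,K_H)$-modules $\Gamma(\CN)\rightarrow\Gamma(H,\phi^*\CN)^{B_H}$. By \eqref{de rham}, it induces a map
$$\phi^*:H^j(\Fh,K_H;\Gamma(\CN))\rightarrow H^j_{dR}(X_H,\CE(\CN))^{B_H}.$$

\begin{thm}\label{thm open orbit}
Let $\lambda$ be good and let $\CN$ be a $K_H$-equivariant $\CDD_\lambda$-module. For every $j$, the map $\phi^*$ restricts to an isomorphism
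$$H^j(\Fh,K_H;\Gamma(\CN))_{\chi_\lambda}\simeq H^j_{dR}(X_H,\CE(\CN))^{B_H}.$$
\end{thm}

\subsection{The open orbit theorem implies the multiplicity formula}
Let $\lambda$ be good and let $V=\Gamma(\CM)$ be irreducible. Apply Theorem \ref{thm open orbit} to $\CN=\CM\otimes\epsilon^*$ and $j=n-i$. Together with \eqref{RH}, it gives
\begin{equation}\label{one term}
\dim H^{n-i}(\Fh,K_H;V\otimes\epsilon^*)_{\chi_\lambda}=m_{i,geom}(V,\epsilon,\lambda).
\end{equation}

Theorem \ref{main regular} follows from \eqref{decomposition}, \eqref{one term} and Proposition \ref{prop good}(2).

For Corollary \ref{main cor}, let $\lambda'\in\Lambda(V)$. Then $\lambda'+\rho$ is conjugate to $\lambda+\rho$ under the Weyl group, so it is integral and regular. By Lemma \ref{lem positive} it is dominant, and so $\lambda'=\lambda$. On the other hand, if $\lambda\in\Fa^*$, then $\Lambda(V)$ is not empty. Hence $\Lambda(V)=\{\lambda\}$ if $\lambda\in\Fa^*$, and $\Lambda(V)$ is empty otherwise.

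The inequality in Theorem \ref{main spherical} follows from \eqref{duality}, \eqref{one term} and Proposition \ref{prop good}(1). If $Z(\Fg)$ maps onto $\BD$, then $\chi_\lambda$ is the only character of $\BD$ that extends the infinitesimal character of $V$, and we have equality.

\section{The proof of the open orbit theorem}

Throughout this section $\lambda$ is a good parameter.

\subsection{The equivariant case}

\begin{prop}\label{prop evaluation}
For every $H$-equivariant $\CDD_\lambda$-module $\CF$ on $\CB$, evaluation at $x_0$ is an isomorphism
$$\Gamma(\CF)^H_{\chi_\lambda}\simeq\CF(x_0)^{B_H}.$$
\end{prop}

\begin{proof}
Both sides are exact functors of $\CF$. For the left hand side this holds because $\lambda$ is positive and $H$ is reductive. For the right hand side it follows from the description of equivariant modules on $\CB^\circ$ in Section \ref{sec loc}. Both functors commute with filtered unions. The module $\CF$ is the union of its coherent equivariant submodules. These are holonomic, and so of finite length, because $H$ has finitely many orbits on $\CB$. We may therefore assume that $\CF$ is irreducible as an equivariant module.

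Since $\lambda$ is good, the irreducible $(\Fg,H)$-module $\Gamma(\CJ_\lambda)$ has $\BC e_\lambda$ as its space of invariants. If $\CF\simeq\CJ_\lambda$, both sides are one dimensional, and the map is nonzero because $e_\lambda(x_0)\neq0$.

Suppose that $\CF\not\simeq\CJ_\lambda$. Then $\Gamma(\CF)$ is irreducible and is not isomorphic to $\Gamma(\CJ_\lambda)$. By Lemma \ref{lem spherical}, the left hand side is zero. If $\CF$ vanishes on $\CB^\circ$, the right hand side is zero as well. Otherwise $\CF$ is the minimal extension of its restriction to $\CB^\circ$, and $\CF(x_0)$ is an irreducible representation of $B_H/B_H^\circ$. It is nontrivial since $\CF\not\simeq\CJ_\lambda$. So the right hand side is again zero.
\end{proof}

\subsection{The localization of the Zuckerman functor}
Let $\CN$ be a $K_H$-equivariant $\CDD_\lambda$-module and let $N=\Gamma(\CN)$. Let $a,q:H\times\CB\rightarrow\CB$ be the action and the projection, and set
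$$\tilde\CN=q_*a^*\CN.$$
This sheaf has three structures.
\begin{enumerate}
\item[(a)] Let $H$ act on $H\times\CB$ by left translation on the first factor. Then $a$ is equivariant and $q$ is invariant. So $(\Fh,K_H)$ acts $\CO_\CB$-linearly on $\tilde\CN$.
\item[(b)] Let $H$ act by $h'(h,x)=(hh'^{-1},h'x)$. Then $a$ is invariant and $q$ is equivariant. So $\tilde\CN$ is an $H$-equivariant quasi-coherent sheaf.
\item[(c)] The sheaf $\CDD_\lambda$ is $G$-equivariant, so it acts on $a^*\CN$ along the second factor. So $\tilde\CN$ is a $\CDD_\lambda$-module.
\end{enumerate}
The structure (a) commutes with (b) and (c). The automorphism $(h,x)\mapsto(h,hx)$ of $H\times\CB$ identifies $\Gamma(\tilde\CN)$ with $\tilde N=\CO(H)\otimes N$. Under this identification the three structures become the three actions of Section \ref{sec zuck}.

Let $\CZ^j(\CN)$ be the $j$-th cohomology sheaf of the complex
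\begin{equation}\label{sheaf complex}
\Hom_{K_H}(\wedge^\bullet(\Fh/\Fk_H),\tilde\CN)
\end{equation}
formed with the action (a).

\begin{lem}\label{lem fiber}
\begin{enumerate}
\item $\CZ^j(\CN)$ is an $H$-equivariant $\CDD_\lambda$-module, and $\Gamma(\CZ^j(\CN))=\CZ^j(N)$.
\item We have $\CZ^j(\CN)(x_0)=H^j_{dR}(X_H,\CE(\CN))$ as $B_H$-modules.
\item Under these identifications and \eqref{zuck invariants}, evaluation of $H$-invariant sections at $x_0$ is the map $\phi^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex \eqref{sheaf complex} is a complex of $\CDD_\lambda$-modules, and also a complex of $H$-equivariant quasi-coherent sheaves. Since $\Gamma$ is exact on $\CDD_\lambda$-modules, we have $\Gamma(\CZ^j(\CN))=\CZ^j(N)$. The structures (b) and (c) give two actions of $\Fh$ on $\CZ^j(\CN)$, and their difference is $\CO_\CB$-linear. It vanishes on global sections because $\CZ^j(N)$ is a $(\Fg,H)$-module. Global sections generate the sheaf, so the two actions agree. This proves (1).

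The functor $\CF\mapsto\CF(x_0)$ is exact on $H$-equivariant quasi-coherent sheaves, since $x_0$ lies in an open orbit. So $\CZ^j(\CN)(x_0)$ is the cohomology of the fiber of \eqref{sheaf complex}. The map $q$ is affine, and the restriction of $a$ to $H\times\{x_0\}$ is $\phi$. By base change,
$$\tilde\CN(x_0)=\Gamma(H,\phi^*\CN),$$
with $(\Fh,K_H)$ acting on the left and $B_H$ acting on the right. Now (2) follows from \eqref{de rham}.

The constant map with value $v\in N$ corresponds to the section $a^*v$ of $\tilde\CN$. Its value at $x_0$ is $\phi^*v$. This proves (3).
\end{proof}

Theorem \ref{thm open orbit} is now Proposition \ref{prop evaluation} applied to $\CF=\CZ^j(\CN)$. \qed

\section{The singular case}\label{sec singular}

In this section the pair is symmetric, and we prove Theorem \ref{main all}. A subscript $(\lambda)$ denotes localization of a module over $S(\Ft)$ or $S(\Fa)$ at the maximal ideal defined by $\lambda$.

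\subsection{The complex $\CK_\lambda$}
Let $N$ be a $(\Fg,K_H)$-module with an infinitesimal character. The action (a) of Section \ref{sec zuck} makes $\tilde N$ a $K_H$-equivariant $\CDD$-module on $H$, and the action (c) is by endomorphisms of this $\CDD$-module. Form the Chevalley--Eilenberg chain complex $\wedge^\bullet\Fn\otimes\tilde N$ for the action (c), with $\wedge^q\Fn\otimes\tilde N$ in cohomological degree $-q$. The algebra $S(\Ft)$ acts on it by the adjoint action and (c). The group $T_H$ acts on it by the adjoint action and (b).

\begin{defn}
Let $\CK_\lambda(N)$ be the complex of $\CDD$-modules on $X_H$ obtained by descent from $(\wedge^\bullet\Fn\otimes\tilde N)_{(\lambda)}$.
\end{defn}

The fiber of $\wedge^\bullet\Fn\otimes\tilde N$ at $h$ computes $H_*(\Ad(h)\Fn,N)$. By the Casselman--Osborne lemma, $\Ft$ acts locally finitely on this homology, so localization selects the generalized $\lambda$-weight space. This is the description given in the introduction.

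\subsection{The equivariant case}
The next proposition takes the place of Proposition \ref{prop evaluation}.

\begin{prop}\label{prop singular}
Let $\lambda\in\Lambda^+$. For every $(\Fg,H)$-module $E$, we have
$$H_0(\Fn,E)^{T_H}_{(\lambda)}\simeq S(\Fa)_{(\lambda)}\otimes_\BD E^H,\qquad H_q(\Fn,E)^{T_H}_{(\lambda)}=0\quad(q>0).$$
\end{prop}

\begin{proof}
We first pass from $\Fn$ to $\Fn_P$. Let $E'$ be an algebraic $M$-module. By Kostant's formula \cite{Ko61}, the weight zero of $\Ft\cap\Fm$ occurs in $H_p(\Fn\cap\Fm,E')$ only for $p=0$, and only through the $M^\circ$-invariants of $E'$. Since $M=T_HM^\circ$, the space $H_p(\Fn\cap\Fm,E')^{T_H}$ is $E'^M$ for $p=0$ and is zero for $p>0$. The Hochschild--Serre spectral sequence for the ideal $\Fn_P\subset\Fn$ then gives
$$H_q(\Fn,E)^{T_H}=H_q(\Fn_P,E)^M.$$
The algebra $\Ft\cap\Fh$ acts by zero on this space, so its localizations over $S(\Ft)$ and over $S(\Fa)$ agree.

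For $v\in E^H$ and $z\in U(\Fg)^H$, we have $zv\equiv\gamma(z)v$ modulo $\Fn_PE$. Hence there is a natural $S(\Fa)$-linear map
$$\iota_E:S(\Fa)_{(\lambda)}\otimes_\BD E^H\rightarrow(E/\Fn_PE)^M_{(\lambda)}.$$

Suppose first that $E=E_\tau=U(\Fg)\otimes_{U(\Fh)}\tau$ for a finite dimensional $H$-module $\tau$. We have $E_\tau=U(\Fn_P)\otimes S(\Fa)\otimes\tau$. So $E_\tau$ is free over $U(\Fn_P)$, and the target of $\iota_E$ is free of rank $\dim\tau^M$ over the local ring $S(\Fa)_{(\lambda)}$. By (S2), the source is free of the same rank. Reduce $\iota_E$ modulo the maximal ideal and take the transpose. By \eqref{frobenius}, the result is the restriction map
$$\Hom_{\Fg,H}(E,I_\lambda)\rightarrow\Hom_\BD(E^H,\BC e_\lambda).$$
This map is injective. Indeed, the image of a nonzero homomorphism contains $e_\lambda$ by (S3), and $e_\lambda$ lifts to $E^H$ because $H$ is reductive. By Nakayama's lemma $\iota_E$ is surjective. As the ranks agree, it is bijective.

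A general $E$ has a resolution $E_\bullet\rightarrow E$ by direct sums of modules $E_\tau$. Its terms are free over $U(\Fn_P)$, so the complex $(E_\bullet/\Fn_PE_\bullet)^M_{(\lambda)}$ computes $H_*(\Fn_P,E)^M_{(\lambda)}$. We have just shown that this complex is isomorphic to $S(\Fa)_{(\lambda)}\otimes_\BD E_\bullet^H$. By (S1), $S(\Fa)_{(\lambda)}$ is flat over $\BD$. Hence the last complex is a resolution of $S(\Fa)_{(\lambda)}\otimes_\BD E^H$.
\end{proof}

\subsection{The proof of Theorem \ref{main all}}
Let $N=V\otimes\epsilon^*$ and $\lambda\in\Lambda(V)$. Since $X_H$ is affine, the space $\BH^*_{dR}(X_H,\CK_\lambda(N))^{T_H}$ is the total cohomology of the bounded double complex
$$\Hom_{K_H}\big(\wedge^p(\Fh/\Fk_H),\wedge^q\Fn\otimes\tilde N\big)^{T_H}_{(\lambda)},$$
where the total degree is $p-q$. Localization and $T_H$-invariants are exact. Taking cohomology in the direction of $p$ first, we obtain a spectral sequence with second page
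$$H_q(\Fn,\CZ^p(N))^{T_H}_{(\lambda)}.$$
By Proposition \ref{prop singular} it is concentrated in $q=0$. Using \eqref{zuck invariants}, we get
\begin{equation}\label{singular iso}
\BH^p_{dR}(X_H,\CK_\lambda(N))^{T_H}\simeq S(\Fa)_{(\lambda)}\otimes_\BD H^p(\Fh,K_H;N).
\end{equation}

For a character $\chi$ of $\BD$, the algebra $S(\Fa)\otimes_\BD\BC_\chi$ has dimension $|W_\Fa|$, and $W_\Fa$ permutes its local factors transitively. Therefore $S(\Fa)_{(\lambda)}\otimes_\BD\BC_\chi$ has dimension $|W_\lambda|$ if $\chi=\chi_\lambda$, and it is zero otherwise. By flatness, the right hand side of \eqref{singular iso} has dimension $|W_\lambda|\cdot\dim H^p(\Fh,K_H;N)_{\chi_\lambda}$. Taking $p=n-i$ and applying \eqref{decomposition}, we obtain the theorem. \qed

\section{Cohomological representations}\label{sec coh}

In this section $K$ is connected, $Q$ is a $\theta$-stable parabolic subgroup, and $\lambda$ is a $\theta$-invariant character of $Q$. We assume that $\lambda$ is dominant, that is, the line bundle $G\times^Q\BC_\lambda$ has a nonzero section. The orbit $Z=KQ/Q$ is closed in $G/Q$. Its inverse image $\tilde Z\subset\CB$ is smooth, irreducible and closed, of codimension $c=\dim(\Fg/\Fq)^{-\theta}$. Let $\CM_0$ be the $\CDD$-module direct image of $\CO_{\tilde Z}$ on $\CB$, and define
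$$A(\Fq,\lambda)=\Gamma(\CM_0\otimes\CO(\lambda)).$$
This is an irreducible $(\Fg,K)$-module with $\overline\Omega=\tilde Z$. It is the module $A_{\Fq'}(\lambda)$ of \cite{VZ}, where $\Fq'$ is a $\theta$-stable parabolic subalgebra opposite to $\Fq$ (see \cite{HMSW,Bi}). For semisimple $G$, these are all the irreducible unitary modules that have the infinitesimal character of an algebraic representation of $G$ \cite{VZ,SR}. The proofs below use only the geometric definition.

\subsection{The variety $Y$}
If $\Fq$ is transversal, we set $S=H\cap Q$. We choose a $\theta$-stable Levi decomposition $S=R\ltimes U$ and set $C=K_H\cap R$.

\begin{lem}\label{lem Y}
If no $K$-conjugate of $\Fq$ is transversal, then $Y$ is empty. If $\Fq$ is transversal, we may replace $B$ by an $H$-conjugate contained in $Q$. Then
$$Y=(K_H\cap S)\back S,\qquad S=S^\circ B_H,$$
and the inclusion $C\back R\subset Y$ is a homotopy equivalence.
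\end{lem}

\begin{proof}
The transversal points of $G/Q$ form the open $H$-orbit, which is the image of $\CB^\circ$. This gives the first statement and the choice of $B$.

Every $\Fq_1\in Z$ is $\theta$-stable. If $\Fq_1$ is transversal, taking $\theta$-invariants in $\Fh+\Fq_1=\Fg$ gives $\Fk_H+(\Fq_1\cap\Fk)=\Fk$. So the $K_H$-orbit of $\Fq_1$ is open in $Z$. Since $Z$ is irreducible, its transversal points form the single orbit $K_H\cdot\Fq$. Hence $\phi^{-1}(\tilde Z)=K_HS$, which gives the formula for $Y$.

The variety $S/B_H=\CB^\circ\cap(Q/B)$ is open in $Q/B$. It is therefore connected, and $S=S^\circ B_H$. Finally, $K_H\cap S$ has finite index in $S^\theta=R^\theta\ltimes U^\theta$, so it is equal to $C\ltimes U^\theta$. Thus $Y\rightarrow C\back R$ is a fibration with contractible fiber $U^\theta\back U$, and the inclusion of $C\back R$ is a section.
\end{proof}

\subsection{The proof of Theorem \ref{main unitary}}
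Part (1) follows from Corollary \ref{main cor} and Lemma \ref{lem Y}. Assume now that $\Fq$ is transversal and that $B\subset Q$. The isomorphism $\Fh/\Fs\simeq\Fg/\Fq$ commutes with $\theta$. Taking determinants on the $(-1)$-eigenspaces, we get an identity of characters of $C$:
\begin{equation}\label{omega}
\omega=\lambda\otimes o\otimes(\det\Fr^{-\theta})^{-1}.
\end{equation}

Suppose that $\lambda$ does not vanish on $\Fb\cap\Fh$. Then all the $m_i$ are zero by Corollary \ref{main cor}. The character $\lambda$ is nontrivial on $S^\circ$, and hence on the connected center of $R^\circ$. Being $\theta$-invariant, it is nontrivial on the neutral component of the $\theta$-fixed subgroup of this center. This torus lies in $C$ and acts trivially on $\Fr^{-\theta}$, $o$ and $\epsilon$. By \eqref{omega}, the right hand side of the formula in (2) is zero as well.

Suppose next that $\lambda$ vanishes on $\Fb\cap\Fh$, so that $\lambda\circ\sigma=\lambda^{-1}$ on $T$. Let $Q_\lambda\supset Q$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\lambda,\check\alpha\rangle\leq0$. The character $\lambda$ extends to $Q_\lambda$, and $\sigma(Q_\lambda)$ is opposite to $Q_\lambda$. So $S$ is contained in the Levi subgroup $Q_\lambda\cap\sigma(Q_\lambda)$, on which $\lambda\circ\sigma=\lambda^{-1}$. It follows that $\lambda^2=1$ on $S$, and so $\lambda$ is trivial on $S^\circ$.

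The sheaf $\phi^*\CO(\lambda)$ is $\CO_H\otimes\BC_\lambda$ with the trivial connection, and $B_H$ acts on the second factor by $\lambda$. Since $Y$ is smooth, we have
$$IH^k(Y,\CL)=H^k(Y,\epsilon^*)\otimes\BC_\lambda,$$
where $\epsilon^*$ also denotes the local system that it defines. The action of $B_H$ on this space extends to $S$, and $S^\circ$ acts trivially. By Lemma \ref{lem Y}, the groups $B_H$, $S$ and $R$ have the same invariants. Therefore
\begin{align*}
IH^k(Y,\CL)^{B_H}&=\big(H^k(\Fr,C;\CO(R)\otimes\epsilon^*)\otimes\BC_\lambda\big)^R\\
&=H^k(\Fr,C;\lambda\otimes\epsilon^*)=\Hom_C(\wedge^k\Fr^{-\theta},\lambda\otimes\epsilon^*).
\end{align*}
In the last step the differential vanishes, because $\Fr$ acts trivially on the coefficients and $[\Fr^{-\theta},\Fr^{-\theta}]\subset\Fr^\theta$.

Let $r=\dim\Fr^{-\theta}$, so that $\dim Y=r+d$. Take $k=r+d-i$. Then
$$(\wedge^k\Fr^{-\theta})^*\simeq\wedge^{i-d}\Fr^{-\theta}\otimes(\det\Fr^{-\theta})^{-1}.$$
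By Corollary \ref{main cor} and \eqref{omega}, we conclude that
$$m_i(V,\epsilon)=\dim\big(\wedge^{i-d}\Fr^{-\theta}\otimes\omega\otimes\epsilon^{-1}\big)^C.$$
Since $C$ is reductive, this is the formula in (2). \qed

\subsection{Modular symbols}
Now let $H$ be any $\theta$-stable reductive spherical subgroup. Let $V=A(\Fq,\lambda)$, and assume that there is a nonzero vector $f\in F_\lambda^H$. Restriction to $(\Fh,K_H)$ followed by contraction with $f$ defines maps
$$r^j:H^j(\Fg,K;V\otimes F_\lambda^*)\rightarrow H^j(\Fh,K_H;V).$$
By \eqref{duality}, the target of $r^n$ is dual to $\Hom_{\Fh,K_H}(V,o)$. The archimedean modular symbol of a period $\ell$ in this space is the linear form $\ell\circ r^n$. So $r^n\neq0$ if and only if some period has a nonzero modular symbol. If $\Fq$ is transversal, let $L_Q$ be a $\theta$-stable Levi subgroup of $Q$ that contains $R$.

\begin{thm}\label{thm modular}
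If no $K$-conjugate of $\Fq$ is transversal, then $r^j=0$ for all $j$. If $\Fq$ is transversal, then for every $j$ the map $r^j$ has the same rank as the restriction map
$$\Hom_{K\cap L_Q}(\wedge^{j-c}\Fl_Q^{-\theta},\BC)\rightarrow\Hom_C(\wedge^{j-c}\Fr^{-\theta},\BC).$$
\end{thm}

\begin{proof}
We first check that the image of $r^j$ lies in the $\chi_\lambda$-eigenspace. The source of $r^j$ is $\Ext^j_{\Fg,K}(F_\lambda,V)$, and $r^j$ is restriction followed by pull-back along $f:\BC\rightarrow F_\lambda$. An element $z\in U(\Fg)^H$ acts on any exact sequence of $(\Fg,K)$-modules by an $(\Fh,K_H)$-endomorphism. So its action on a restricted class through $V$ is equal to its action through $F_\lambda$. The claim follows since $zf=\chi_\lambda(z)f$.

Let $V_0=\Gamma(\CM_0)$. The bundle $\CO(\lambda)\otimes F_\lambda^*$ has a $G$-equivariant filtration with quotients $\CO(\lambda-\eta)$, where $\eta$ runs over the weights of $F_\lambda$. Its first term is $\CO_\CB$, embedded by the transpose of the evaluation map of $F_\lambda=\Gamma(\CO(\lambda))$. Since $\lambda-\eta$ is a sum of positive roots, $\lambda-\eta+\rho$ is conjugate to $\rho$ only if $\eta=\lambda$. Tensoring with $\CM_0$, we see that $V_0$ is the summand of $V\otimes F_\lambda^*$ with generalized infinitesimal character $\rho$. Hence $H^j(\Fg,K;V\otimes F_\lambda^*)=H^j(\Fg,K;V_0)$, and $r^j$ is induced by the map $V_0\rightarrow V$, $v\mapsto v\otimes f$.

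Apply Theorem \ref{thm open orbit} to the pair $(G,G)$ with parameter $0$, and to the pair $(G,H)$ with parameter $\lambda$. Both parameters are good by Proposition \ref{prop good}(1). Writing $Y_G=(K\cap Q)\back Q\subset K\back G$, we obtain
$$H^j(\Fg,K;V_0)\simeq H^{j-c}(Y_G,\BC),\qquad H^j(\Fh,K_H;V)_{\chi_\lambda}\simeq H^{j-c}(Y,\BC)^{B_H}.$$
Both isomorphisms are given by pulling back sections, and the pull-back of $f$ to $H$ is a nonzero constant. So, up to this constant, $r^j$ is the pull-back on de Rham cohomology along $X_H\rightarrow K\back G$. This map is transversal to $Y_G$ because $\phi$ is smooth, and the inverse image of $Y_G$ is $Y$. Hence $r^j$ has the same rank as the pull-back $H^{j-c}(Y_G,\BC)\rightarrow H^{j-c}(Y,\BC)$.

If no $K$-conjugate of $\Fq$ is transversal, then $Y$ is empty and $r^j=0$. Otherwise, Lemma \ref{lem Y} allows us to replace $Y\rightarrow Y_G$ by $C\back R\rightarrow(K\cap L_Q)\back L_Q$. The second variety is a connected symmetric variety, so its cohomology is its space of invariant forms. These pull back to invariant forms on $C\back R$, and the invariant forms on $C\back R$ inject into its cohomology. This gives the restriction map in the statement.
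\end{proof}

\begin{rmk}
Sufficient conditions for $r^n\neq0$ were proved by Sun \cite{S17,S19} in his work on the non-vanishing hypothesis at infinity. For the trivial representation we have $Q=G$, and the restriction map in the theorem is the restriction in the cohomology of compact duals; criteria of this kind were used by Speh--Venkataramana \cite{SV}.
\end{rmk}

\appendix

\section{The proof of Lemma \ref{lem positive}}

Set $\nu=\lambda+\rho_\Fa$, so that $\lambda+\rho=\nu+\rho_M$. Since $\lambda+\rho$ is regular, we only have to exclude a positive root $\alpha$ for which $\langle\lambda+\rho,\check\alpha\rangle$ is a negative integer. Suppose that there is one. The coroots of $L$ lie in $\Ft\cap\Fh$, so $\lambda+\rho$ agrees with $\rho_M$ on them. Hence $\alpha$ is not a root of $L$, and $\lambda+\rho$ takes the value $1$ on every simple coroot of $L$.

Let $w$ be the longest element of the Weyl group of $L$. It fixes $\nu$ and sends $\rho_M$ to $-\rho_M$. Therefore
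$$\langle\lambda+\rho,\check\alpha\rangle+\langle\lambda+\rho,w\check\alpha\rangle=2\langle\nu,\check\alpha\rangle.$$
The right hand side has nonnegative real part because $\lambda\in\Lambda^+$. So $\langle\lambda+\rho,w\check\alpha\rangle$ has positive real part.

The element $w$ is a product of simple reflections of $L$, and strings of coroots are unbroken. Thus there is a sequence of coroots $\check\alpha=\check\alpha_0,\check\alpha_1,\dots,\check\alpha_k=w\check\alpha$ in which each difference $\check\alpha_{l+1}-\check\alpha_l$ is plus or minus a simple coroot of $L$. The numbers $\langle\lambda+\rho,\check\alpha_l\rangle$ are integers, and consecutive ones differ by $1$. The first is negative and the last is positive, so one of them is zero. This contradicts the regularity of $\lambda+\rho$. \qed

\begin{thebibliography}{HMSW}

\bibitem[BD]{BD} E. P. van den Ban and P. Delorme, \emph{Quelques propri\'et\'es des repr\'esentations sph\'eriques pour les espaces sym\'etriques r\'eductifs}, J. Funct. Anal. 80 (1988).

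\bibitem[BB]{BB} A. Beilinson and J. Bernstein, \emph{Localisation de $\Fg$-modules}, C. R. Acad. Sci. Paris 292 (1981).

\bibitem[Bi]{Bi} F. Bien, \emph{$\CDD$-modules and spherical representations}, Mathematical Notes 39, Princeton University Press, 1990.

\bibitem[BrD]{BrD} J.-L. Brylinski and P. Delorme, \emph{Vecteurs distributions $H$-invariants pour les s\'eries principales g\'en\'eralis\'ees d'espaces sym\'etriques r\'eductifs et prolongement m\'eromorphe d'int\'egrales d'Eisenstein}, Invent. Math. 109 (1992).

\bibitem[DV]{DV} M. Duflo and M. Vergne, \emph{Sur le foncteur de Zuckerman}, C. R. Acad. Sci. Paris 304 (1987).

\bibitem[HMSW]{HMSW} H. Hecht, D. Mili\v{c}i\'c, W. Schmid and J. Wolf, \emph{Localization and standard modules for real semisimple Lie groups I: The duality theorem}, Invent. Math. 90 (1987).

\bibitem[He]{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

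\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Ki]{Ki} M. Kitagawa, \emph{Family of $\CDD$-modules and representations with a boundedness property}, arXiv:2109.05556.

\bibitem[KV]{KV} A. Knapp and D. Vogan, \emph{Cohomological induction and unitary representations}, Princeton University Press, 1995.

\bibitem[Kn90]{Kn90} F. Knop, \emph{Der Zentralisator einer Liealgebra in einer einh\"ullenden Algebra}, J. Reine Angew. Math. 406 (1990).

\bibitem[Kn94]{Kn94} F. Knop, \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. 140 (1994).

\bibitem[Ko61]{Ko61} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

\bibitem[Ko69]{Ko69} B. Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. 75 (1969); full version in \emph{Lie groups and their representations}, Wiley, 1975, 231--329.

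\bibitem[KR]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).

\bibitem[LM]{LM} J. Lepowsky and G. McCollum, \emph{On the determination of irreducible modules by restriction to a subalgebra}, Trans. Amer. Math. Soc. 176 (1973).

\bibitem[Li]{Li} W.-W. Li, \emph{Higher localization and higher branching laws}, arXiv:2207.08994.

\bibitem[MP]{MP} D. Mili\v{c}i\'c and P. Pand\v{z}i\'c, \emph{Equivariant derived categories, Zuckerman functors and localization}, in \emph{Geometry and representation theory of real and $p$-adic groups}, Birkh\"auser, 1998.

\bibitem[P]{P} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the ICM 2018; arXiv:1306.2729.

\bibitem[SR]{SR} S. Salamanca-Riba, \emph{On the unitary dual of real reductive Lie groups and the $A_\Fq(\lambda)$ modules: the strongly regular case}, Duke Math. J. 96 (1999).

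\bibitem[SV]{SV} B. Speh and T. N. Venkataramana, \emph{Construction of some generalised modular symbols}, arXiv:math/0409376.

\bibitem[S17]{S17} B. Sun, \emph{The nonvanishing hypothesis at infinity for Rankin--Selberg convolutions}, J. Amer. Math. Soc. 30 (2017).

\bibitem[S19]{S19} B. Sun, \emph{Cohomologically induced distinguished representations and cohomological test vectors}, Duke Math. J. 168 (2019).

\bibitem[VZ]{VZ} D. Vogan and G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).

\bibitem[W19]{W19} C. Wan, \emph{On multiplicity formula for spherical varieties}, arXiv:1905.07066.

\bibitem[W21]{W21} C. Wan, \emph{A multiplicity formula of K-types}, arXiv preprint, October 2021.

\end{thebibliography}

\end{document}
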